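\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sU}{\mathscr U}
\newcommand{\oo}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
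\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of superrigidity for graph product groups\\ over cycles of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Chifan, Davis and Drimbe asserts that a graph product $\Ga$ of property (T) wreath-like product groups, over a simple cycle of $n\geq 4$ cliques of distinct sizes, is determined by $\L(\Ga)$ among all nontrivial graph products of infinite groups. We give a short proof for $n\geq5$, with no condition on the sizes and with the full description of the isomorphisms. We do not prove the case $n=4$ as stated. Instead we show that it implies $\L(\mathbb F_2)\not\cong\L(\mathbb F_3)$, so that the recently announced isomorphism of the free group factors makes it false, and we prove a corrected version. We also give a short proof of W$^*$-superrigidity for direct products of property (T) wreath-like product groups.
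\end{abstract}

\section{Introduction}

The von Neumann algebra $\L(\Ga)$ of a countable group, introduced by Murray and von Neumann \cite{MvN43}, may retain very little of $\Ga$. By Connes' theorem \cite{Co76}, all icc amenable groups give the same factor. At the other extreme lie the W$^*$-superrigid groups, which $\L(\Ga)$ determines up to isomorphism. The first of these were found by Ioana, Popa and Vaes \cite{IPV10} using Popa's deformation/rigidity theory. The first with property (T) are the wreath-like products of Chifan, Ioana, Osin and Sun \cite{CIOS21}.

It is natural to ask whether such rigidity survives when groups are assembled into a graph product \cite{Gr90}. Several theorems recover the graph and the vertex algebras from a graph product von Neumann algebra, provided that both sides of the isomorphism belong to a prescribed class \cite{CDD22,BCC24,DV25,HI25}. The main theorem of Chifan, Davis and Drimbe \cite{CDD23} is one-sided: the second group may be any nontrivial graph product of infinite groups. We know of no proof other than theirs, and the purpose of this paper is to give a much shorter one. One case of their statement, that of four cliques, turns out to need correction.

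\subsection{Statements of the main results}

All graphs are finite and simple. Given a graph $\sG$ and a group $\Ga_v$ for each vertex, the \emph{graph product} $\sG\{\Ga_v\}$ is obtained from the free product of the $\Ga_v$ by making the groups at adjacent vertices commute. It is \emph{nontrivial} if $\sG$ has at least two vertices. For a set $S$ of vertices, $\Ga_S$ is the subgroup generated by the $\Ga_v$ with $v\in S$. A \emph{clique} is a maximal complete set of vertices.

\begin{defn}[\cite{CDD22}]
A graph is a \emph{simple cycle of $n$ cliques}, $n\geq4$, if its cliques can be listed as $\sC_i$, $i\in\mathbb Z/n\mathbb Z$, so that two distinct cliques meet exactly when they are consecutive, and each $\sC_i^{\rm int}=\sC_i\setminus(\sC_{i-1}\cup\sC_{i+1})$ is nonempty. These graphs form the class ${\rm CC}_1$. We call the sets $\sC_i\cap\sC_{i+1}$ and $\sC_i^{\rm int}$ the \emph{blocks} of the graph.
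\end{defn}

Call a group \emph{admissible} if it has property (T) and belongs to $\mathcal{WR}(A,B\curvearrowright I)$, where $A$ is a nontrivial abelian group, $B$ is a nontrivial icc subgroup of a hyperbolic group, and $B\curvearrowright I$ has amenable stabilizers (see Section \ref{wr}). These are the hypotheses of the superrigidity theorem of \cite{CIOS21}, which \cite{CDD23} also applies to each vertex group. We write $u_g$ and $v_h$ for the canonical unitaries of $\L(\Ga)$ and $\L(\La)$. The first step is a new proof of \cite[Corollary B]{CDD23}.

\begin{main}\label{A}
Let $\Ga$ be a direct product of finitely many admissible groups, $\La$ any group, $t>0$, and $\theta:\L(\Ga)^t\to\L(\La)$ a $*$-isomorphism.

Then $t=1$, and there are a group isomorphism $\delta:\Ga\to\La$, a character $\eta:\Ga\to\mathbb T$ and a unitary $u\in\L(\La)$ such that $\theta(u_g)=\eta(g)uv_{\delta(g)}u^*$ for all $g\in\Ga$.
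\end{main}

The product rigidity theorems of \cite{CdSS15,Dr20,CDD23,CN26} find commuting subgroups of $\La$ by Ioana's ultrapower technique \cite{Io11} and then remove finite index errors. We obtain the direct factors of $\La$ at once, by showing that a partial flip of $\L(\La)\oo\L(\La)$ is induced, up to scalars and an inner automorphism, by an automorphism of $\La\times\La$. Partial flips were used to study tensor decompositions by Isono and Marrakchi \cite{IM19}; see also \cite{Dr20}. The principle that an isomorphism intertwining comultiplications up to a unitary is group-like comes from \cite{IPV10}.

\begin{main}\label{B}
Let $\sG$ be a simple cycle of $n\geq5$ cliques and let $\Ga=\sG\{\Ga_v\}$ have admissible vertex groups. Let $\La$ be any nontrivial graph product of infinite groups and $\theta:\L(\Ga)\to\L(\La)$ a $*$-isomorphism.

Then $\Ga\cong\La$. More precisely, there are a group isomorphism $\delta:\Ga\to\La$, a character $\eta:\Ga\to\mathbb T$, a unitary $u\in\L(\La)$ and, for each block $c$, a unitary $x_c\in\L(\delta(\Ga_c))$, such that
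\[
\theta(u_g)=\eta(g)\,u\,x_c\,v_{\delta(g)}\,x_c^*\,u^*\qquad\text{for every block $c$ and every }g\in\Ga_c.
\]
\end{main}

For $n\geq5$ this is \cite[Theorem C]{CDD23}, together with its precise form $\theta=\ad(u)\circ\phi_{a,b}\circ\Psi_{\eta,\delta}$ from \cite[Theorem 7.6]{CDD23}. The assumption made there that the cliques have distinct sizes is not needed.

The proof has two steps. Property (T) places a corner of each clique algebra of $\Ga$ inside a clique algebra of $\La$, and primeness forces equality. A Helly property for cosets of unitary groups then gives a single unitary which conjugates all the clique algebras. These steps replace the reconstruction of peripheral subgroups and the case analysis in \cite[Sections 6 and 7]{CDD23}, as well as the appeal to the main results of \cite{CDD22}. We use no result of either paper. Beyond standard intertwining theory, the inputs are superrigidity of a single admissible group, the Popa--Vaes theorem for hyperbolic groups, and primeness of irreducible graph products. They are stated in Section \ref{prelim}.

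The Helly argument needs any two vertices to be avoided by a common clique, and this fails when $n=4$. The next result describes what happens then.

\begin{main}\label{C}
Let $\sG$ be a simple cycle of four cliques and let $\Ga=\sG\{\Ga_v\}$ have admissible vertex groups.
\begin{enumerate}
\item Let $\La=\sH\{\La_w\}$ be a nontrivial graph product of infinite groups with $\L(\La)\cong\L(\Ga)$, and let $U$ be the set of vertices $w$ for which $\La_w$ has property (T). Then $\Ga\cong\La_U$. In particular, $\Ga\cong\La$ if all the $\La_w$ have property (T).
\item If $\L(\mathbb F_2)\cong\L(\mathbb F_3)$, then there is a nontrivial graph product $\La$ of infinite groups such that $\L(\La)\cong\L(\Ga)$ and $\La\not\cong\Ga$.
\end{enumerate}
\end{main}

Thus any proof of \cite[Theorem C]{CDD23} for $n=4$ would show that the free group factors are not isomorphic. The recent preprint \cite{OA26} proves that they are isomorphic, in which case the statement for $n=4$ is false. We have not checked \cite{OA26}, and none of our theorems depends on it. Remark \ref{gap} identifies, independently of that preprint, a step of the original proof which fails for $n=4$.

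\section{Preliminaries}\label{prelim}

\subsection{Terminology}

Groups are countable, and von Neumann algebras are tracial with separable predual. We write $\sU(\M)$ for the unitary group of $\M$ and $E_\Q$ for the trace preserving conditional expectation onto $\Q$. Property (T) is meant in the sense of \cite{Po01}. It passes to corners and to images under normal $*$-homomorphisms, and $\L(\Sigma)$ has it exactly when $\Sigma$ does. A II$_1$ factor is \emph{prime} if it is not a tensor product of two II$_1$ factors. Both properties are stable under amplification. A tensor product of II$_1$ factors $\B_1\oo\B_2$ can be rewritten as $\B_1^s\oo\B_2^{1/s}$ for any $s>0$, canonically up to unitary conjugacy.

\begin{lem}\label{corner}
Let $\P,\Q\subset\M$ be unital von Neumann subalgebras such that $\P\cap\Q$ is a factor. If $e\P e\subset\Q$ for some nonzero projection $e\in\P\cap\Q$, then $\P\subset\Q$.
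\end{lem}

\begin{proof}
Choose finitely many partial isometries $V_j\in\P\cap\Q$ with $V_j^*V_j\leq e$ and $\sum_jV_jV_j^*=1$. For $x\in\P$ we have $x=\sum_{j,k}V_j(V_j^*xV_k)V_k^*\in\Q$.
\end{proof}

\subsection{Intertwining of subalgebras}

\begin{thm}[\cite{Po03}]\label{popa}
For von Neumann subalgebras $\P\subset p\M p$ and $\Q\subset p'\M p'$, the following are equivalent.
\begin{enumerate}
\item There are projections $q\in\P$ and $f\in\Q$, a unital normal $*$-homomorphism $\psi:q\P q\to f\Q f$ and a nonzero partial isometry $V\in f\M q$ with $\psi(x)V=Vx$ for all $x\in q\P q$.
\item The space $pL^2(\M)p'$ contains a nonzero $\P$-$\Q$-bimodule which is \emph{right finite}, that is, finitely generated as a right Hilbert $\Q$-module.
\item There is no sequence $x_k\in\sU(\P)$ with $\|E_\Q(y^*x_kz)\|_2\to0$ for all $y,z\in p\M p'$.
\end{enumerate}
\end{thm}

In this case we write $\P\prec_\M\Q$, or just $\P\prec\Q$. If $\Q$ is a factor, replacing it by a corner or an amplification does not change this relation. We use the following standard facts.
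\begin{enumerate}
\item[(I1)] If $x_k\in\sU(\P)$ and $\|E_\Q(y^*x_kz)\|_2\to0$ for all $y,z$ in a set $Y\subset p\M p'$, then the closed span of $Y\Q$ contains no nonzero right finite $\P$-$\Q$-bimodule. This is the usual proof that 2 implies 3.
\item[(I2)] In condition 1, $\psi$ can be chosen so that, for every $\Q_0\subset\Q$, the relation $\psi(q\P q)\prec_\Q\Q_0$ implies $\P\prec_\M\Q_0$ \cite[Remark 3.8]{Va08}.
\item[(I3)] If $\P\prec\Q$, then $\Q'\cap p'\M p'\prec\P'\cap p\M p$ \cite[Lemma 3.5]{Va08}.
\item[(I4)] Let $\P\subset\M=\B_1\oo\B_2$ be II$_1$ factors. If $\P\prec\B_1$ and $\P'\cap\M$ is a factor, then a unitary conjugates $\P$ into $\B_1^s$ for some decomposition $\M=\B_1^s\oo\B_2^{1/s}$ \cite[Proposition 12]{OP03}.
\item[(I5)] If $\P$ has property (T) and is amenable relative to $\Q$, then $\P\prec\Q$. Indeed, the almost central vectors in $L^2\langle\M,e_\Q\rangle$ given by \cite[Theorem 2.1]{OP07} yield a nonzero central one.
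\item[(I6)] If $\P$ has property (T) and $\M=\M_1*_{\M_0}\M_2$, then $\P\prec\M_1$ or $\P\prec\M_2$ \cite{IPP05}; see also \cite[Theorem 5.4]{PV09}.
\end{enumerate}

\subsection{Graph product groups and their von Neumann algebras}

Let $\La=\sH\{\La_w\}$ have infinite vertex groups, and put $\N=\L(\La)$ and $\N_T=\L(\La_T)$. The link $\lk T$ consists of the vertices outside $T$ that are adjacent to every vertex of $T$, and $\st T=T\cup\lk T$. We have $\N_{\st T}=\N_T\oo\N_{\lk T}$ and $E_{\N_S}E_{\N_T}=E_{\N_{S\cap T}}$. Killing the vertex groups outside $T$ defines a retraction $r_T:\La\to\La_T$. By \cite[Propositions 3.4 and 3.13]{AM10}, the normalizer of $\La_T$ is $\La_{\st T}$, and each $\La_T\cap g\La_Sg^{-1}$ is conjugate in $\La_T$ to $\La_{T'}$ for some $T'\subset S\cap T$.

The next two lemmas are routine adaptations of \cite{IPP05}. Versions of them appear in \cite{CDD22,BCC24}.

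\begin{lem}\label{T}
If $\P\subset p\N p$ has property (T), then $\P\prec\N_T$ for some complete set $T$.
\end{lem}

\begin{proof}
Take $T$ minimal with $\P\prec\N_T$. If $w,w'\in T$ were distinct and not adjacent, then $\N_T$ would be an amalgamated free product of $\N_{T\setminus\{w\}}$ and $\N_{T\setminus\{w'\}}$. By (I2) and (I6), this contradicts minimality.
\end{proof}

\begin{lem}\label{control}
Let $S,T$ be sets of vertices, with $T$ complete. Let $\P\subset f\N_Tf$ satisfy $\P\not\prec_{\N_T}\N_{T'}$ for all $T'\subsetneq T$. If $\K\subset fL^2(\N)$ is a nonzero right finite $\P$-$\N_S$-bimodule, then $T\subset S$ and $\K\subset\ell^2(\La_{\st T}\La_S)$. In particular,
\begin{equation}\label{commutant}
\P'\cap f\N f=(\P'\cap f\N_Tf)\oo\N_{\lk T}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that the projection of $\K$ to $\ell^2(\La_Tg\La_S)$ is nonzero. Its closure is again a right finite bimodule. Since $T$ is complete, $\La_T\cap g\La_Sg^{-1}=\La_{T'}$ for some $T'\subset S\cap T$. For $h,h'\in\La_T$ and $x\in\P$ we have
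\[
\|E_{\N_S}(v_{hg}^*xv_{h'g})\|_2=\|E_{\N_{T'}}(v_h^*xv_{h'})\|_2 .
\]
By (I1) and the hypothesis, $T'=T$. Thus $T\subset S$ and $g^{-1}\La_Tg\subset\La_S$. Applying $r_S$ gives $g^{-1}hg=r_S(g)^{-1}h\,r_S(g)$ for $h\in\La_T$. So $g\,r_S(g)^{-1}$ centralizes $\La_T$, and $g\in\La_{\st T}\La_S$. For \eqref{commutant}, take $S=T$ and let $\K$ be the closure of $x\N_T$, where $x\in\P'\cap f\N f$.
\end{proof}

As the vertex groups are infinite, the lemma applies to $\P=\N_Tz$ for every nonzero central projection $z\in\N_T$. Finally, we recall that a graph is a \emph{join} if its vertex set is $T\sqcup\lk T$ with both parts nonempty.

\begin{thm}[{\cite[Theorem B]{BCC24}}]\label{prime}
If $\sH$ has at least two vertices and is not a join, and the vertex groups are icc, then $\L(\La)$ is a prime II$_1$ factor.
\end{thm}

See \cite{CH08} for free products, \cite{CdSS17} for the first results on graph products of groups, and \cite[Theorem 5.2]{HI25} for another proof.

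\subsection{Wreath-like product groups}\label{wr}

The class $\mathcal{WR}(A,B\curvearrowright I)$ consists of the extensions $1\to\bigoplus_{i\in I}A_i\to G\xrightarrow{\varepsilon}B\to1$ in which $A_i\cong A$ and $gA_ig^{-1}=A_{\varepsilon(g)i}$ for all $g$ and $i$.

\begin{thm}[{\cite[Theorem 1.3]{CIOS21}}]\label{cios}
Admissible groups are icc, and Theorem \ref{A} holds when $\Ga$ is a single admissible group.
\end{thm}

Apart from this theorem and property (T), we use only that an admissible group maps to a hyperbolic group with amenable kernel. This lets us apply the following consequence of \cite[Theorem 1.4]{PV12}; see \cite[Lemma 5.2]{KV15}.

\begin{thm}[Popa--Vaes]\label{pv}
Let $H$ be a hyperbolic group and let $\P,\Q\subset\M\oo\L(H)$ be commuting von Neumann subalgebras. Then $\P\prec\M$, or $\Q$ is amenable relative to $\M$.
\end{thm}

\begin{lem}\label{solid}
Let $G$ be admissible, $\D$ a II$_1$ factor and $t>0$. If $\P,\Q\subset\D\oo\L(G)^t$ commute and have property (T), then $\P\prec\D$ or $\Q\prec\D$.
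\end{lem}

\begin{proof}
Amplifying $\D$, we may assume $t=1$. Put $\M=\D\oo\L(G)$, and let $\varepsilon:G\to H$ be a homomorphism to a hyperbolic group with amenable kernel. Define $\Delta_\varepsilon:\M\to\M\oo\L(H)$ by $d\otimes u_g\mapsto d\otimes u_g\otimes u_{\varepsilon(g)}$. By Theorem \ref{pv} and (I5), one of the two algebras, say $\P$, satisfies $\Delta_\varepsilon(\P)\prec\M\otimes1$.

Let $\M_0=\D\oo\L(\ker\varepsilon)$. The nonzero Fourier coefficients of $\Delta_\varepsilon(x)$ over $H$ have the form $E_{\M_0}(xu_g^*)u_g$, so condition 3 of Theorem \ref{popa} gives $\P\prec\M_0$. Since $\M_0$ is amenable relative to $\D$, (I2) and (I5) give $\P\prec\D$.
\end{proof}

\section{Product rigidity through partial flips}

We begin with two consequences of (I4). For a unital subalgebra $\P\subset\B_1\oo\B_2$, Theorem \ref{popa} says that $\P\not\prec\B_1$ if and only if there are $x_k\in\sU(\P)$ with
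\begin{equation}\label{slice}
\|({\rm id}\otimes\tau(b\,\cdot))(x_k)\|_2\to0\qquad\text{for all }b\in\B_2 .
\end{equation}
This condition does not change when $\B_1$ or $\B_2$ is enlarged. For a tensor product $\B=\B_1\oo\cdots\oo\B_m$ of II$_1$ factors, let $\B_J$ be the product of the factors indexed by $J$, and let $\B_{\hat\jmath}$ be the product of all but the $j$th. Put $\supp\P=\{j:\P\not\prec\B_{\hat\jmath}\}$.

\begin{lem}\label{split}
Let $\P,\Q\subset\B$ be commuting II$_1$ subfactors with $(\P\vee\Q)'\cap\B=\mathbb C$.
\begin{enumerate}
\item We have $\P\prec\B_{\supp\P}$.
\item If $m=2$, $\P\prec\B_1$ and $\Q\prec\B_2$, then there are $s>0$ and $u\in\sU(\B)$ with $u\P u^*\subset\B_1^s$ and $u\Q u^*\subset\B_2^{1/s}$.
\end{enumerate}
\end{lem}

\begin{proof}
The center of $\P'\cap\B$ commutes with $\P\vee\Q$, so $\P'\cap\B$ is a factor and (I4) applies.

1. Take $J$ minimal with $\P\prec\B_J$. After conjugating and amplifying, $\P\subset\B_J$. For $j\in J$ we have $\P\not\prec_{\B_J}\B_{J\setminus\{j\}}$, so $j\in\supp\P$ by \eqref{slice}.

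2. We may assume $\P\subset\B_1$. Then $\R=\P'\cap\B_1$ is a factor and $\Q\subset\R\oo\B_2$. By \eqref{slice}, $\Q\prec\B_2$ holds inside $\R\oo\B_2$. There (I3) gives $\R\prec\Q'\cap(\R\oo\B_2)=\mathbb C$. So $\R$ is a matrix algebra, and we move it from $\B_1$ to $\B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Ga=\Ga_1\times\cdots\times\Ga_m$ with each $\Ga_k$ admissible. We use induction on $m$, the case $m=1$ being Theorem \ref{cios}. Let $m\geq2$ and write
\[
\M=\L(\La)=\P_1\oo\cdots\oo\P_m,
\]
where $\P_k$ is an amplification of $\L(\Ga_k)$. Let $\Delta:\M\to\M\oo\M$ be the comultiplication $\Delta(v_h)=v_h\otimes v_h$ \cite{PV09,IPV10}. It is invariant under the flip of $\M\oo\M$. Since $\La$ is icc,
\begin{equation}\label{icc}
\{v_h^{\otimes l}:h\in\La\}'\cap\M^{\bar\otimes l}=\mathbb C\qquad\text{for all }l\geq1.
\end{equation}

\begin{claim}\label{perm}
There is a permutation $\pi$ of $\{1,\dots,m\}$ such that, whenever $j=\pi(k)$, we have $\Delta(\P_k)\prec\P_j\oo\P_j$ and $\Delta(\P_{\hat k})\prec\P_{\hat\jmath}\oo\P_{\hat\jmath}$.
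\end{claim}

This is the usual counting argument, as in \cite{OP03,CdSS15,CDD23}. View $\M\oo\M$ as a tensor product of $2m$ factors. By flip invariance, the support of $\Delta(\P_k)$ consists of both copies of a set $J_k\subset\{1,\dots,m\}$. Define $J_k'$ in the same way from $\Delta(\P_{\hat k})$. By \eqref{icc}, Lemma \ref{split}(1) applies to these two algebras. It shows that $J_k\neq\emptyset$, since $\Delta(\P_k)$ is diffuse. Lemma \ref{solid} gives $J_k\cap J_k'=\emptyset$, and clearly $J_l\subset J_k'$ for $l\neq k$. So the $m$ sets $J_k$ are nonempty and disjoint, and hence they are singletons $\{\pi(k)\}$. The claim now follows from Lemma \ref{split}(1).

\medskip
Let $s_k$ be the automorphism of $\M\oo\M$ which exchanges the two copies of $\P_k$ and fixes the other tensor factors. Let $\widehat\Delta$ be the comultiplication of $\M\oo\M=\L(\La\times\La)$. Write $\varphi\sim\varphi'$ if $\varphi'=\ad(u)\circ\varphi$ for some unitary $u$.

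\begin{claim}\label{flip}
If $j=\pi(k)$, then $s_j\circ\Delta\sim\Delta$ and $\widehat\Delta\circ s_k\sim(s_j\otimes s_j)\circ\widehat\Delta$.
\end{claim}

A unital embedding $\varphi:\A\to\B$ is determined up to $\sim$ by the isomorphism class of the $\A$-$\B$-bimodule $L^2(\B)$ with actions $x\cdot\xi\cdot y=\varphi(x)\xi y$. The bimodule $\K$ of $\Delta$ is irreducible by \eqref{icc}. By Claim \ref{perm} and Lemma \ref{split}(2),
\[
\K\cong\K_1\otimes\K_2,
\]
where $\K_1$ is a $\P_k$-$(\P_j\oo\P_j)$-bimodule and $\K_2$ is a $\P_{\hat k}$-$(\P_{\hat\jmath}\oo\P_{\hat\jmath})$-bimodule, both necessarily irreducible. Let $\K_i^\sigma$ be $\K_i$ with its right action twisted by the flip. Flip invariance of $\Delta$ gives $\K_1^\sigma\otimes\K_2^\sigma\cong\K_1\otimes\K_2$. As $\P_k$-$(\P_j\oo\P_j)$-bimodules, the two sides are multiples of the irreducible bimodules $\K_1^\sigma$ and $\K_1$. Hence $\K_1^\sigma\cong\K_1$ and $\K_1^\sigma\otimes\K_2\cong\K$, which is the first assertion.

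Up to the order of the legs, $\widehat\Delta$ is $\Delta\otimes\Delta$, whose bimodule is $\K_1\otimes\K_2\otimes\K_1\otimes\K_2$. The unitary exchanging the two copies of $\K_1$ implements $s_k$ on the left and $s_j\otimes s_j$ on the right. This proves the second assertion.

\medskip
By the first assertion we can choose automorphisms $\alpha_j\sim s_j$ with $\alpha_j\circ\Delta=\Delta$, for all $j$. Fix $k$ and $j=\pi(k)$. By the second assertion, $\widehat\Delta\circ\alpha_k$ and $(\alpha_j\otimes\alpha_j)\circ\widehat\Delta$ are conjugate by a unitary. Both maps send $v_h\otimes v_h$ to $v_h^{\otimes4}$, so this unitary is a scalar by \eqref{icc}. Therefore
\[
\widehat\Delta(\alpha_k(v_\gamma))=\alpha_j(v_\gamma)\otimes\alpha_j(v_\gamma)\qquad\text{for all }\gamma\in\La\times\La .
\]
The left side has Fourier support on the diagonal, so $\alpha_j(v_\gamma)$ has only one nonzero Fourier coefficient. Thus $\alpha_j(v_\gamma)\in\mathbb Tv_{\rho(\gamma)}$ for an endomorphism $\rho$ of $\La\times\La$ which fixes the diagonal pointwise.

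Let $\kappa:\La\times\La\to\La$ be the first coordinate of $\rho$. The subgroups $\La_1=\kappa(1\times\La)$ and $\La_2=\kappa(\La\times1)$ commute, and $h=\kappa(1,h)\kappa(h,1)$ for all $h\in\La$. Since $\La$ has trivial center, $\La=\La_1\times\La_2$. It follows that $\kappa(h,1)=1$ for $h\in\La_1$ and $\kappa(1,h)=1$ for $h\in\La_2$. In other words,
\[
\alpha_j\big(\L(\La_1)\oo\L(\La_2)\big)\subset1\otimes\M .
\]
So a unitary conjugates $\L(\La_1)\oo\L(\La_2)$ into $s_j(1\otimes\M)=\P_j\oo\P_{\hat\jmath}$. By \eqref{slice}, $\L(\La_1)\prec_\M\P_j$ and $\L(\La_2)\prec_\M\P_{\hat\jmath}$. In particular neither $\La_i$ is all of $\La$, so both $\L(\La_i)$ are II$_1$ factors. By Lemma \ref{split}(2), after a unitary conjugation $\L(\La_1)\subset\P_j^s$ and $\L(\La_2)\subset\P_{\hat\jmath}^{1/s}$. These inclusions are equalities because the two algebras generate $\M$. The induction hypothesis applies to each equality, and the theorem follows.
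\end{proof}

\section{Identification of the clique algebras}\label{cliques}

Let $\Ga$ be a graph product of admissible groups over a simple cycle of $n\geq4$ cliques. Collapse the blocks $\sC_i\cap\sC_{i+1}$ and $\sC_i^{\rm int}$ to single vertices $a_i$ and $b_i$. This presents $\Ga$ as a graph product over the cycle $\sF_n$ of triangles
\[
C_i=\{a_{i-1},b_i,a_i\},\qquad i\in\mathbb Z/n\mathbb Z,
\]
whose vertex groups $\Ga_c$ are finite products of admissible groups. We call the $a_i$ \emph{hinges} and put $S_i=\st(a_i)=C_i\cup C_{i+1}$. Note that $S_{i-1}\cap S_i=C_i$ and $\lk(\lk a_i)=\{a_i\}$.

Let $\La=\sH\{\La_w\}$ be a nontrivial graph product of infinite groups with $\M=\L(\Ga)=\L(\La)$. Write $\M_S=\L(\Ga_S)$ and $\N_T=\L(\La_T)$. These assumptions are preserved if either group is conjugated by a unitary of $\M$.

Applying \eqref{commutant} to each vertex algebra of $\Ga$ and intersecting gives $\M_S'\cap\M=\M_{\lk S}$. So each $\M_S$ is a factor, as is every von Neumann subalgebra containing some $\M_{C_i}$. Neither $\sF_n$ nor the disconnected graph $\lk a_i$ is a join, so $\M$ and the $\M_{\lk a_i}$ are prime by Theorem \ref{prime}.

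\begin{lem}\label{star}
Let $a$ be a hinge, $D$ a clique of $\sH$, and $p\in\M_{\lk a}\cap\N_D$ a nonzero projection with $\M_ap\subset\N_D$. Then there are $T\subset D$ and a nonzero projection $e\leq p$ in $\M_{\st a}\cap\N_D$ such that
\[
e\M_{\st a}e\subset e\N_{\st T}e .
\]
If $T\neq D$, then this inclusion is an equality, $\M_a\prec\N_T$ and $\M_{\lk a}\prec\N_{\lk T}$.
\end{lem}

\begin{proof}
The factors $\A=\M_a$ and $\B=\M_{\lk a}$ are each other's relative commutants, and $\M_{\st a}=\A\oo\B$. Take $T\subset D$ minimal with $\A p\prec_{\N_D}\N_T$. Choose $\psi:q\A q\to f\N_Tf$ and $V\in f\N_Dqp$ as in (I2). By \eqref{commutant},
\[
\psi(q\A q)'\cap f\M f=\R\oo\N_{\lk T},\qquad\text{where }\R=\psi(q\A q)'\cap f\N_Tf .
\]
This algebra contains $e'=VV^*$. The projection $e=V^*V$ commutes with $q\A q$, so $e=q\otimes p'$ for some projection $p'\in\B$. The map $\ad(V)$ carries $q\A q\otimes p'$ onto $\psi(q\A q)e'$. Taking relative commutants, we get
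\begin{equation}\label{link}
V(q\otimes p'\B p')V^*=e'(\R\oo\N_{\lk T})e' .
\end{equation}
Hence $V\M_{\st a}V^*\subset\N_{\st T}$. Since $V\in\N_D\subset\N_{\st T}$, the inclusion follows.

Now let $T\neq D$, so that $\N_{\lk T}$ is diffuse. The algebra in \eqref{link} is a prime factor. So the central support of $e'$ in $\R\oo\N_{\lk T}$ is a product $z_1\otimes z_2$ of minimal central projections, and $\R z_1$ is a matrix algebra. Pick a minimal projection $r\in\R z_1$ with $rV\neq0$. Replace $f$ by $r$, $\psi$ by $\psi(\cdot)r$, and $V$ by the polar part of $rV$. All the formulas above remain true, and now $\R=\mathbb Cf$. Thus $e'=f\otimes e''$ with $e''\in\N_{\lk T}$, and \eqref{link} reads
\[
V(q\otimes p'\B p')V^*=f\otimes e''\N_{\lk T}e'' .
\]
In particular $\B\prec\N_{\lk T}$. The algebra $f\N_Tf\otimes e''$ commutes with the right side. As $\B'\cap\M=\A$, it lies in $V(q\A q\otimes p')V^*$. Hence $e'\N_{\st T}e'\subset V\M_{\st a}V^*$, which is the reverse inclusion.
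\end{proof}

\begin{prop}\label{corners}
For each $i$ there are a clique $D_i$ of $\sH$ and a nonzero corner of $\M_{C_i}$ which is unitarily conjugate to a corner of $\N_{D_i}$.
\end{prop}

\begin{proof}
By Lemma \ref{T} there is a minimal complete set $D$ with $\M_{C_i}\prec\N_D$. Choose $\psi:q\M_{C_i}q\to f\N_Df$ and $V$ as in (I2). Since $\M_{C_i}'\cap\M=\mathbb C$, we have $V^*V=q$, and $VV^*$ is a minimal projection in the relative commutant of the image of $\psi$. By \eqref{commutant}, this commutant would be diffuse if $\lk D$ were nonempty. So $D$ is a clique and $VV^*\in\N_D$. After conjugating $\Ga$, we therefore have a nonzero projection $p\in\M_{C_i}$ with $p\M_{C_i}p\subset\N_D$.

Shrink $p$ to have trace $1/k$ for some integer $k$, and choose matrix units $(e_{st})_{s,t=1}^k$ in $\M_{C_i}$ with $e_{11}=p$. The von Neumann algebra $\Q=\sum_{s,t}e_{s1}\N_De_{1t}$ contains $\M_{C_i}$, so it is a factor, and $p\Q p=p\N_Dp$. It suffices to prove that $\Q=\M_{C_i}$.

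\begin{claim}\label{dich}
If $\M_{C_j}\subset\Q$ and $a\in C_j$ is a hinge, then $\M_{\st a}\subset\Q$ or $\Q\subset\M_{\st a}$.
\end{claim}

Conjugating $\La$ and $p$ by a unitary of $\Q$ preserves the identity $p\Q p=p\N_Dp$. So for the proof of the claim we may assume $p\in\M_{b_j}$. Then Lemma \ref{star} applies. If $T=D$, it gives $e\M_{\st a}e\subset e\N_De=e\Q e$. If $T\neq D$, it gives $e\Q e\subset e\N_{\st T}e=e\M_{\st a}e$. The algebra $\Q\cap\M_{\st a}$ contains $e$ and $\M_{C_j}$. Hence it is a factor, and the claim follows from Lemma \ref{corner}.

\medskip
Suppose that $\M_{S_j}\subset\Q$ for some $j$. Then $\M_{C_{j+1}}\subset\Q$, and $\Q\not\subset\M_{S_{j+1}}$ because $b_j\notin S_{j+1}$. The claim gives $\M_{S_{j+1}}\subset\Q$. Going around the cycle we find $\Q=\M$, so $\M\prec\N_D$. Then $\N_w\prec\N_D$ for every vertex $w$, and $w\in D$ by Lemma \ref{control}. So $\sH$ is complete. As it has at least two vertices, this contradicts the primeness of $\M$.

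The claim, applied to the two hinges of $C_i$, now gives $\Q\subset\M_{S_{i-1}}\cap\M_{S_i}=\M_{C_i}$.
\end{proof}

The groups $\La_w$ are not assumed to be icc, so $\N_{D_i}$ might have a center. The assertion $t=1$ in Theorem \ref{A} rules this out.

\begin{thm}\label{equal}
There are unitaries $y_i\in\M$ with $y_i\M_{C_i}y_i^*=\N_{D_i}$. Moreover, $y_i^*y_{i+1}\in\M_{S_i}$, and there are sets $T_i\subset D_i$ with $\M_{a_i}\prec\N_{T_i}$ and $\M_{\lk a_i}\prec\N_{\lk T_i}$.
\end{thm}

\begin{proof}
Let $z_i\in\N_{D_i}$ be the central support of the corner in Proposition \ref{corners}. It is a minimal central projection, and comparing traces gives
\begin{equation}\label{ampl}
\N_{D_i}z_i\cong\L(\Ga_{C_i})^{\tau(z_i)} .
\end{equation}
Fix $i$ and put $D=D_i$. We first check that $\La_D$ has property (T), as in \cite[Lemma 2.13]{CI17}. Let $\varphi_k\to1$ pointwise be normalized positive definite functions on $\La_D$. Their Fourier multipliers, compressed by $z_i$, converge to the identity uniformly in $\|\cdot\|_2$ on the unit ball of the property (T) factor $\N_Dz_i$. Testing on $v_gz_i$ shows that
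\[
\sum_{h\in\La_D}|\tau(z_iv_h^*)|^2\big(1-{\rm Re}\,\varphi_k(gh)\big)\to0
\]
uniformly in $g$. The term $h=1$ shows that $\varphi_k\to1$ uniformly, as required.

Let $z\in\N_D$ be any nonzero central projection. Lemma \ref{T}, applied to $\Ga$, gives $\N_Dz\prec\M_{C_l}$ for some $l$, and hence $\N_Dz\prec\N_{D_l}z_l$. So $zL^2(\M)z_l$ contains a nonzero right finite $\N_Dz$-$\N_{D_l}$-bimodule. Since $D$ is a clique, Lemma \ref{control} shows that $D_l=D$ and that this bimodule lies in $L^2(\N_D)$. Thus $zz_l\neq0$. Consequently the center of $\N_D$ is spanned by the finitely many $z_l$ with $D_l=D$.

It follows that $\La_D$ has only finitely many finite conjugacy classes. Their union $F$ is a finite normal subgroup, and $\La_D/F$ is icc. So $|F|^{-1}\sum_{h\in F}v_h$ is a minimal central projection, and it equals some $z_l$. By \eqref{ampl}, $\L(\La_D/F)\cong\L(\Ga_{C_l})^{1/|F|}$. Theorem \ref{A} forces $|F|=1$, so $\N_D$ is a factor. Two unital II$_1$ subfactors with conjugate corners are conjugate, as one sees by matching matrix units. This gives $y_i$.

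Now apply Lemma \ref{star} to $y_i\Ga y_i^*$, with $a=a_i$, $D=D_i$ and $p=1$, and call the resulting set $T_i$. If $T_i=D_i$, Lemma \ref{corner} would give $\M_{S_i}\subset\M_{C_i}$, which is false. So $T_i\neq D_i$. This gives the two intertwining relations and, by Lemma \ref{corner} again,
\[
y_i\M_{S_i}y_i^*=\N_{\st T_i}.
\]
The unitary $x=y_{i+1}y_i^*$ satisfies $x^*\N_{D_{i+1}}x=y_i\M_{C_{i+1}}y_i^*\subset\N_{\st T_i}$. Lemma \ref{control}, applied to the clique $D_{i+1}$ and the closure of $x\N_{\st T_i}$, gives $x\in\N_{\st T_i}$. Hence $y_i^*y_{i+1}=y_i^*xy_i\in\M_{S_i}$.
\end{proof}

\section{Superrigidity for cycles of at least five cliques}

We keep the notation of Section \ref{cliques}. By a \emph{coset} we mean a set $y\,\sU(\M_S)$, where $y\in\sU(\M)$ and $S$ is a set of vertices of $\sF_n$. The next lemma is an analogue of the Helly property for cosets of the subgroups $\Ga_S$, which is familiar from quasi-median geometry \cite{Ge17}. Its closest predecessors for von Neumann algebras are the cancellation results of \cite[Section 5]{CDD22} and the passage to a single conjugating unitary in \cite[Theorem D]{HI25}.

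\begin{lem}\label{helly}
A finite family of pairwise intersecting cosets has a common element.
\end{lem}

\begin{proof}
A nonempty intersection of two cosets is a coset, so by induction it suffices to treat three. After a translation they are
\[
\sU(\M_{X}),\qquad\sU(\M_{Y}),\qquad x\,\sU(\M_{Z})=y\,\sU(\M_{Z}),
\]
with $x\in\sU(\M_X)$ and $y\in\sU(\M_Y)$. Put $z=y^*x\in\M_Z$. We need a unitary in the weakly closed space
\[
\X=\{\xi\in\M_{X\cap Y}:x^*\xi\in\M_Z\}.
\]
For $g\in\Ga_{X\cap Z}$, the element $\xi_g=E_{\M_Y}(xu_g^*)$ lies in $\M_{X\cap Y}$. Since $x=yz$, we have $x^*\xi_g=z^*E_{\M_Y}(zu_g^*)\in\M_Z$. So $\xi_g\in\X$. The Fourier support of $x$ lies in $\Ga_X\cap\Ga_Y\Ga_Z$, and applying the retraction onto $\Ga_X$ shows that this set is $\Ga_{X\cap Y}\Ga_{X\cap Z}$. Hence $x$ is an orthogonal sum of some of the elements $\xi_gu_g$. In particular, no nonzero projection $r$ satisfies $r\X=0$.

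The space $\X$ is a right module over the factor $\B=\M_{X\cap Y\cap Z}$, and $\X^*\X\subset\B$. So $\X$ contains the polar parts of its elements. Let $V$ be a maximal partial isometry in $\X$, and suppose that it is not unitary. Then $1-VV^*$ and $1-V^*V$ are both nonzero. Choose $\xi\in\X$ such that $\xi'=(1-VV^*)\xi$ is nonzero, and note that $\xi'=\xi-V(V^*\xi)\in\X$. The factor $\B$ contains $|\xi'|$ and $1-V^*V$, so there is $b\in\B$ with $\xi'b(1-V^*V)\neq0$. Adding the polar part of this element to $V$ contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Identify $\L(\Ga)$ with $\L(\La)$ through $\theta$, and take $y_i$ as in Theorem \ref{equal}. Fix a vertex $c$ of $\sF_n$. The indices $i$ with $c\notin C_i$ form an arc of $\mathbb Z/n\mathbb Z$. If $i$ and $i+1$ both lie in this arc, then $c\notin S_i$, and so $y_i^*y_{i+1}\in\M_{\sF_n\setminus\{c\}}$. Thus the coset
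\[
W_c=y_i\,\sU(\M_{\sF_n\setminus\{c\}})
\]
is the same for all $i$ with $c\notin C_i$.

Two vertices $c,c'$ lie in at most four triangles altogether. Since $n\geq5$, some $C_i$ contains neither, and then $y_i\in W_c\cap W_{c'}$. By Lemma \ref{helly} there is a unitary $y$ in all the $W_c$. For every $i$,
\[
y_i^*y\in\bigcap_{c\notin C_i}\M_{\sF_n\setminus\{c\}}=\M_{C_i}.
\]
So after replacing $\theta$ by $\ad(y)\circ\theta$ we have $\M_{C_i}=\N_{D_i}$ for all $i$.

Put $T(a_i)=D_i\cap D_{i+1}$ and $T(b_i)=D_i\setminus(D_{i-1}\cup D_{i+1})$. Intersecting consecutive clique algebras gives $\M_{a_i}=\N_{T(a_i)}$. Taking the relative commutant of $\M_{a_{i-1}}\vee\M_{a_i}$ in the factor $\M_{C_i}=\N_{D_i}$ gives $\M_{b_i}=\N_{T(b_i)}$. The algebras $\M_c$ generate $\M$ and have pairwise trivial intersections, so the sets $T(c)$ partition the vertices of $\sH$.

Let $c\neq c'$. If they are adjacent, then $T(c)\cup T(c')$ lies in some $D_i$ and so is complete. Otherwise $\M_c$ and $\M_{c'}$ are free, so no edge joins $T(c)$ to $T(c')$. Hence $\La$ is the graph product of the groups $\La_{T(c)}$ over $\sF_n$.

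Finally, apply Theorem \ref{A} to each equality $\L(\Ga_c)=\L(\La_{T(c)})$. It gives isomorphisms $\delta_c:\Ga_c\to\La_{T(c)}$, characters $\eta_c$ and unitaries $x_c\in\N_{T(c)}$ with $u_g=\eta_c(g)x_cv_{\delta_c(g)}x_c^*$ for $g\in\Ga_c$. The $\delta_c$ assemble to an isomorphism $\delta:\Ga\to\La$, and the $\eta_c$ to a character $\eta$ of $\Ga$. This is the required formula, with $u=y^*$.
\end{proof}

\section{Cycles of four cliques}

Nothing in this section is needed for Theorem \ref{B}. We keep the notation of Section \ref{cliques}, now with $n=4$.

\begin{proof}[Proof of Theorem \ref{C}(1)]
By Theorems \ref{equal} and \ref{A}, there are isomorphisms $\delta_i:\Ga_{C_i}\to\La_{D_i}$ such that $\M_c$ is unitarily conjugate to $\L(\delta_i(\Ga_c))$ for each $c\in C_i$. In particular, $\La_w$ is icc with property (T) for $w\in D_i$. Put
\[
T(c)=\{w:\M_c\not\prec\L(\ker r_w)\}.
\]
For $c\in C_i$, this is the set of $w\in D_i$ for which $r_w(\delta_i(\Ga_c))$ is infinite. For the other $w\in D_i$, this image is a finite normal subgroup of $\La_w$, and hence is trivial. So $\delta_i(\Ga_c)\subset\La_{T(c)}$.

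By Theorem \ref{equal}, $T(a_i)\subset T_i$, while $T(c)\subset\lk T_i$ for $c\in\lk a_i$. Every edge of $\sF_4$ contains a hinge, so the three sets $T(c)$, $c\in C_i$, are disjoint. As $\delta_i$ is onto, they partition $D_i$ and $\delta_i(\Ga_c)=\La_{T(c)}$.

If $w\in T(c)\cap T(c')$, then the diffuse algebra $\N_w$ can be conjugated into both $\M_c$ and $\M_{c'}$. So $c=c'$ by Lemma \ref{control}. If $T\subset U$ is complete, then $\N_T$ has property (T). So $\N_T\prec\N_{D_l}$ for some $l$ by Lemma \ref{T} and Theorem \ref{equal}, and $T\subset D_l$ by Lemma \ref{control}. Thus the $T(c)$ partition $U$, and two distinct vertices of $U$ are adjacent exactly when they lie in a common $D_l$. Hence $\La_U$ is the graph product over $\sF_4$ of the groups $\La_{T(c)}\cong\Ga_c$.
\end{proof}

Dykema and R\u adulescu \cite{DR01} showed that if the free group factors are isomorphic, then a free product of two II$_1$ factors absorbs a free copy of $\L(\mathbb F_\infty)$. The counterexample rests on a version of this in which the isomorphism is inner on the two given factors.

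\begin{proof}[Proof of Theorem \ref{C}(2)]
We use the following observation repeatedly.
\begin{enumerate}
\item[($*$)] Let $\B_1$, $\B_2$ and $\P$ contain a common subalgebra $\D$. Let $\psi:\B_1\to\B_2$ be a trace preserving isomorphism which equals $\ad(u)$ on $\D$, for some $u\in\sU(\B_2)$. Then $\psi$ extends to an isomorphism $\B_1*_\D\P\to\B_2*_\D\P$ which equals $\ad(u)$ on $\P$.
\end{enumerate}
Indeed, $\ad(u^*)\circ\psi$ is the identity on $\D$, so it extends by the identity on $\P$.

Write $\mathbb M_2=M_2(\mathbb C)$. By \cite{Dy93,Dy94}, $\mathbb M_2*\mathbb M_2\cong\L(\mathbb F_{3/2})$ and $\mathbb M_2*\mathbb M_2*\L(\mathbb Z)\cong\L(\mathbb F_{5/2})$. If $\L(\mathbb F_2)\cong\L(\mathbb F_3)$, then all interpolated free group factors are isomorphic \cite{Dy94,Ra94}. So there is an isomorphism $\mathbb M_2*\mathbb M_2*\L(\mathbb Z)\to\mathbb M_2*\mathbb M_2$. It is inner on each of the two copies of $\mathbb M_2$, because any two unital embeddings of $\mathbb M_2$ in a II$_1$ factor are conjugate. Embed these copies unitally in $\M_{a_1}$ and $\M_{a_3}$. Two applications of ($*$) give an isomorphism
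\[
\psi:\M_{a_1}*\M_{a_3}*\L(\mathbb Z)\to\M_{a_1}*\M_{a_3}
\]
which is inner on $\M_{a_1}$ and inner on $\M_{a_3}$.

Let $\La$ be obtained from $\Ga$ by adding one vertex $w$, with vertex group $\mathbb Z$, joined only to $a_2$ and $a_4$. For the square $K=\{a_1,a_2,a_3,a_4\}$ we have
\[
\Ga_K=(\Ga_{a_1}*\Ga_{a_3})\times(\Ga_{a_2}*\Ga_{a_4}),\qquad
\La_{K\cup\{w\}}=(\Ga_{a_1}*\Ga_{a_3}*\mathbb Z)\times(\Ga_{a_2}*\Ga_{a_4}).
\]
Each edge $\{a_{i-1},a_i\}$ of $K$ contains exactly one of $a_1,a_3$. So the isomorphism $\psi\otimes{\rm id}:\L(\La_{K\cup\{w\}})\to\L(\Ga_K)$ is inner on each $\M_{\{a_{i-1},a_i\}}$. The algebras $\L(\La)$ and $\L(\Ga)$ are obtained from its domain and range by successively amalgamating the four algebras $\M_{C_i}$ over $\M_{\{a_{i-1},a_i\}}$. Four more applications of ($*$) give $\L(\La)\cong\L(\Ga)$.

The group $\La$ maps onto $\mathbb Z$. The group $\Ga$ does not, since it is generated by subgroups with property (T). So $\La\not\cong\Ga$.
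\end{proof}

\begin{rem}\label{gap}
The proof in \cite{CDD23} obtains a single conjugating unitary from a cancellation statement, \cite[Theorem 2.3]{CDD23}, quoted there from \cite[Theorem 5.2]{CDD22}. In our notation it implies that if $x_i\in\sU(\M_{\lk a_i})$ and $x_1\cdots x_n=1$, then $x_1\in\sU(\M_{C_1})\sU(\M_{C_2})$. This fails for $n=4$, because $\lk a_1$ and $\lk a_3$ both contain $a_2$ and $a_4$. Take nontrivial elements $g\in\Ga_{a_2}$ and $h\in\Ga_{a_4}$, and put $x_1=u_{gh}$, $x_3=x_1^*$ and $x_2=x_4=1$. The conclusion would force $gh\in\Ga_{C_1}\Ga_{C_2}$. Retracting onto the free product $\Ga_{a_2}*\Ga_{a_4}$ would then give $gh\in\Ga_{a_4}\Ga_{a_2}$, which is false.
\end{rem}

\end{document}
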